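\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spa}{span}
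\DeclareMathOperator{\ideal}{ideal}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DM}{DM}

\begin{document}
\title{Zonotopal duality and the forward exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz studied a pair of spaces $\Dcal(X,\BB')$ and $\Pcal(X,\BB')$ defined by a list $X$ of real vectors and a set $\BB'$ of its bases. He proved that they are dual, with explicit dual bases, if $\BB'$ has the forward exchange property.

Our first main result is that this property is also necessary. The equivalence holds over every field, and it holds over the integers in the discrete theory, where differential operators are replaced by difference operators. In all cases the dual bases are given by closed formulae. With a different $\Pcal$-space, duality extends to all shellable sets of bases.

Our second main result concerns a question of Lenz. The forward exchange matroid determines neither whether $\Pcal(X,\BB')$ is closed under differentiation nor whether it is the kernel of its power ideal. In rank three, the codimension of $\Pcal(X,\BB')$ in this kernel can encode any value of the Hilbert function of any finite set of points in the plane.
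\end{abstract}
\maketitle

\section{Introduction}

The cocircuits of a list of vectors $X$ define a system of differential equations and, if $X$ lies in a lattice, a system of difference equations. The solution spaces are the Dahmen--Micchelli spaces $\Dcal(X)$ and $\DM(X)$. They contain the local pieces of the box spline and of the vector partition function, respectively \cite{DP}. The space $\Dcal(X)$ has a dual $\Pcal(X)$ that is spanned by products of linear forms. Further pairs of this kind were found by Holtz--Ron \cite{HR}, Holtz--Ron--Xu \cite{HRX}, and Li--Ron \cite{LR}. For the connection with power ideals see \cite{AP,CL}.

Lenz \cite{Lenz} constructed a dual pair with canonical dual bases for every set of bases that has the forward exchange property. Gillespie identified these sets with the order ideals in the external order of Las Vergnas \cite{LV,Gil}, and gave a direct algorithm for computing Lenz's basis \cite{GilThesis}. Lenz's construction uses distributions, so it is carried out over the reals. He expressed the hope that his results could be transferred to the discrete theory. There, for the set of \emph{all} bases, a basis for $\DM(X)$ is known from the work of De~Concini, Procesi, and Vergne \cite{DPV2}, and a dual periodic $\Pcal$-space was introduced in \cite{LenzSplines}.

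Our first main result (Theorem~\ref{thm:main}) makes this transfer for every forward exchange matroid, with integer coefficients and exactly dual bases. It also removes the restriction to the reals in the continuous theory. In both theories it shows that the forward exchange property is \emph{equivalent} to duality, so for these spaces no weaker hypothesis is possible.

Lenz asked for a simple criterion that decides whether $\Pcal(X,\BB')$ is closed under differentiation, or equal to the kernel of its power ideal \cite[Question~7.24]{Lenz}. Our second main result (Theorems~\ref{thm:diff} and~\ref{thm:power}) is that neither property has a criterion in terms of the forward exchange matroid.

\subsection{Notation}
Throughout, $X=(x_1,\ldots,x_N)$ is a list that spans a vector space $U$ of dimension $r\ge1$, and $V:=U^*$. The elements of $X$ are distinguished and ordered by their positions. We write $\BB(X)$ for the set of bases contained in $X$, and $\BB'$ denotes a non-empty subset of $\BB(X)$.

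For a basis $B=(b_1<\dots<b_r)$ let $S_i^B:=\spa(b_1,\ldots,b_i)$ and
\[
 \ol B:=\bigl\{x\in X: x\in\spa\{b\in B:b\le x\}\bigr\},\qquad
 E(B):=\ol B\setminus B,\qquad Y(B):=X\setminus \ol B .
\]
The elements of $E(B)$ are \emph{externally active} and those of $Y(B)$ are \emph{externally passive}. The \emph{layers} of $B$ are the sets
\[
 L_i^B:=\{x\in X\cap(S_i^B\setminus S_{i-1}^B): x\le b_i\},\qquad 1\le i\le r .
\]
They partition $X\setminus E(B)$, and the sets $L_i^B\setminus b_i$ partition $Y(B)$. For $x\in L_i^B\setminus b_i$ we write $B[x]$ for the basis $(B\setminus b_i)\cup x$.

\begin{Definition}[\cite{Lenz}]
The set $\BB'$ has the \emph{forward exchange property} if $B[x]\in\BB'$ for all $B\in\BB'$ and $x\in Y(B)$. The ordered matroid of $X$ together with $\BB'$ is then called a \emph{forward exchange matroid}.
\end{Definition}

\subsection{Continuous and discrete zonotopal spaces}
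We treat two settings at once. Each consists of a ring $\K$, a $\K$-algebra $A$, elements $a_x\in A$ for $x\in X$, and a finite set $\Theta(B)\subseteq A$ for each basis $B$.

In the \emph{continuous setting}, $\K$ is any field and $U$ is a vector space over $\K$. We put $A:=\sym(U)$ and $\Theta(B):=\{1\}$, and $a_x:=p_x$ is the linear form defined by $x$.

In the \emph{discrete setting}, $\K=\Z$, the list $X$ lies in a finitely generated abelian group $\Lambda$, and $U=\Lambda\otimes\R$. Geometric statements about elements of $\Lambda$ refer to their images in $U$. We let $A:=\Z[\Lambda]$ be the group ring, with basis $(e^\lambda)_{\lambda\in\Lambda}$, and put $a_x:=1-e^x$. Let $\Pi(B):=\sum_{b\in B}[0,1]\,b$. We fix $u\in U$ such that no element of $\Lambda$ lies on the boundary of any of the sets $u+\Pi(B)$, and put
\[
 \Theta(B):=\{e^\lambda:\lambda\in\Lambda,\ \lambda\in u+\Pi(B)\}.
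\]
These exponents $\lambda$ represent the cosets of $\Z B$ in $\Lambda$.

In both settings $\Theta(B)$ is a $\K$-basis for $A/I_B$, where $I_B:=\ideal\{a_b:b\in B\}$. Let $m(B):=|\Theta(B)|$, which is $1$ or $[\Lambda:\Z B]$, respectively. For $Y\subseteq X$ let $a_Y:=\prod_{y\in Y}a_y$; in the continuous setting we also write $p_Y$. Finally, let $Q_B:=a_{Y(B)}$.

\begin{Definition}
We define
\begin{align*}
 \Jcal(X,\BB')&:=\ideal\{a_T: T\subseteq X\text{ meets every basis in }\BB'\},\\
 \Dcal(X,\BB')&:=\{f\in\Hom_\K(A,\K): f\text{ vanishes on }\Jcal(X,\BB')\},\\
 \Bcal(X,\BB')&:=\{\theta Q_B:B\in\BB',\ \theta\in\Theta(B)\},\qquad
 \Pcal(X,\BB'):=\spa_\K\Bcal(X,\BB').
\end{align*}
A $\K$-submodule $P\subseteq A$ is \emph{dual} to $\Dcal(X,\BB')$ if the restriction map $\Dcal(X,\BB')\to\Hom_\K(P,\K)$ is bijective.
\end{Definition}

For $\K=\R$, identifying $f$ with the polynomial $z\mapsto\sum_k f(p_z^k)/k!$ on $U$ gives the spaces and the pairing of \cite{Lenz}. In the discrete setting we identify $f$ with the function $\lambda\mapsto f(e^\lambda)$. Then $\Dcal(X,\BB')$ consists of the integer solutions of the equations $\prod_{x\in T}\nabla_x f=0$, where $\nabla_xf:=f-f(\cdot-x)$ and $T$ is as above. In particular, $\Dcal(X,\BB(X))=\DM(X)$.

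\subsection{Organisation of the article}
Section~\ref{sec:prelim} contains the combinatorial background. In Section~\ref{sec:construction} we construct the basis elements, and in Section~\ref{sec:main} we prove the first main result and its extension to shellable sets. Section~\ref{sec:question} deals with Lenz's question. In Section~\ref{sec:comparison} we compare our results with earlier ones and show how far they can be extended.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are known in essence \cite{Bjorner,Gil,LV,Lenz}. We prove them in the form that we need.

\subsection{The external order}
Let $C$ be a basis and $x\in X$. The definition of $\ol C$ and the independence of $C$ give
\begin{equation}\label{eq:closed}
\begin{split}
 x\in\spa\{y\in\ol C:y\le x\}&\ \Longrightarrow\ x\in\ol C,\\
 x\in\spa\{y\in\ol C:y<x\}&\ \Longrightarrow\ x\in E(C).
\end{split}
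\end{equation}

\begin{Lemma}\label{lem:order}
Let $B,C\in\BB(X)$.
\begin{enumerate}
\item[(a)] If $B\subseteq\ol C$, then $\ol B\subseteq\ol C$ and $E(B)\subseteq E(C)$. If moreover $B\ne C$, then $Y(C)\subsetneq Y(B)$.
\item[(b)] If $\ol C$ meets every layer of $B$, then $B\subseteq\ol C$.
\end{enumerate}
In particular, $\ol B\subseteq\ol{B[x]}$ and $|Y(B[x])|<|Y(B)|$ for all $x\in Y(B)$.
\end{Lemma}

\begin{proof}
The inclusions in (a) follow from \eqref{eq:closed}. If $\ol B=\ol C$, then $E(B)=E(C)$ by symmetry, so $B=C$. For (b), choose $z_j\in\ol C\cap L_j^B$ for every $j$. The elements $z_1,\ldots,z_i$ span $S_i^B$ and are at most $b_i$, so $b_i\in\ol C$ by \eqref{eq:closed}.
\end{proof}

\begin{Lemma}[cf.\ \cite{Gil}]\label{lem:ideal}
If $\BB'$ has the forward exchange property, $B\in\BB'$, and $C$ is a basis with $B\subseteq\ol C$, then $C\in\BB'$.
\end{Lemma}

\begin{proof}
We use induction on $|Y(B)|$. If $C\ne B$, then $C\not\subseteq\ol B$ by Lemma~\ref{lem:order}(a), so there is $x\in C\cap Y(B)$. The basis $B[x]$ belongs to $\BB'$, is contained in $\ol C$, and has fewer externally passive elements than $B$.
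\end{proof}

\subsection{Shellings}
\begin{Definition}
For an ordering $B_1,\ldots,B_n$ of $\BB'$ let
\[
 Y_j:=\{x\in X\setminus B_j: B_i\subseteq B_j\cup x\text{ for some }i<j\}.
\]
The ordering is a \emph{shelling} if $B_i\cap Y_j\neq\emptyset$ for all $i<j$.
\end{Definition}

This is the usual notion of a shelling for the simplicial complex with facets $X\setminus B_j$.

\begin{Lemma}\label{lem:shelling}
If $\BB'$ has the forward exchange property, then every ordering of $\BB'$ by non-decreasing $|Y(B)|$ is a shelling, and $Y_j=Y(B_j)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:order}(a), no $B_i$ with $i<j$ is contained in $\ol{B_j}$. Hence every such $B_i$ meets $Y(B_j)$, and $Y_j\subseteq Y(B_j)$. Conversely, for $x\in Y(B_j)$ the basis $B_j[x]\in\BB'$ precedes $B_j$, so $x\in Y_j$.
\end{proof}

\section{Construction of basis elements}\label{sec:construction}

In this section we fix a basis $B=(b_1,\ldots,b_r)$, with dual basis $\eta_1,\ldots,\eta_r\in V$. For each $\theta\in\Theta(B)$ we define a functional $R_{B,\theta}:A\to\K$.

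\subsection{The continuous setting}
Here we use iterated residues, as in \cite{Szenes}. Regard $A$ as the polynomial ring in $b_1,\ldots,b_r$, inside the field of iterated Laurent series $\K((b_r))\cdots((b_1))$. An element $z\in L_i^B$ has the form $\gamma b_i+z'$ with $\gamma\ne0$ and $z'\in S_{i-1}^B$, and
\begin{equation}\label{eq:inverse}
 \frac1{p_z}=\sum_{k\ge0}\frac{(-p_{z'})^k}{(\gamma b_i)^{k+1}} .
\end{equation}
We define
\[
 R_{B,1}(p):=\text{the coefficient of }(b_1\cdots b_r)^{-1}\text{ in }\frac{p}{p_{X\setminus E(B)}} .
\]

\subsection{The discrete setting}
For $z\in L_i^B$ let $\varepsilon(z)$ be the sign of $\eta_i(z)$, and let
\[
 s_z^+:=\sum_{k\ge0}e^{kz},\qquad s_z^-:=-\sum_{k\ge1}e^{-kz}.
\]
Both series satisfy $a_zs_z^\pm=1$. For $T\subseteq X\setminus E(B)$ we define
\begin{equation}\label{eq:F}
 F_T:=\sum_{\delta\in\{\pm1\}^r}\delta_1\cdots\delta_r\prod_{i=1}^r\ \prod_{z\in T\cap L_i^B}s_z^{\,\delta_i\varepsilon(z)},
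\end{equation}
where the superscript is read as a sign. Each summand is a well-defined formal series, because for large $M$ the linear form $\sum_i\delta_iM^i\eta_i$ is positive on all the vectors $\delta_i\varepsilon(z)z$ that occur in it. Clearly,
\begin{equation}\label{eq:Fdiff}
 a_YF_T=F_{T\setminus Y}\qquad\text{for }Y\subseteq T.
\end{equation}
For $e^\mu\in\Theta(B)$ we define
\[
 R_{B,e^\mu}(p):=\text{the coefficient of }e^{\mu-b_1-\dots-b_r}\text{ in }p\,F_{X\setminus E(B)} .
\]

\begin{Remark}
Series of the form \eqref{eq:F} are due to De~Concini, Procesi, and Vergne \cite{DPV2}. Comparisons of the supports of such series with zonotopes appear in \cite{DPV1}. Our contribution is the choice of translates, which makes Theorem~\ref{thm:biorth} hold exactly.
\end{Remark}

\subsection{Duality}
The next lemma is the analogue of Lenz's annihilation criterion.

\begin{Lemma}[Annihilation]\label{lem:ann}
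For every $i$, the functional $R_{B,\theta}$ vanishes on the ideal generated by $a_{L_i^B}$.
\end{Lemma}

\begin{proof}
In the continuous setting, after $p_{L_i^B}$ has been cancelled, \eqref{eq:inverse} shows that no negative power of $b_i$ occurs. In the discrete setting we use \eqref{eq:Fdiff}: if $T\cap L_i^B=\emptyset$, then the summands of $F_T$ cancel in pairs.
\end{proof}

\begin{Theorem}[Duality]\label{thm:biorth}
Let $B,C\in\BB(X)$, $\theta\in\Theta(B)$, and $\theta'\in\Theta(C)$. Then
\[
 R_{B,\theta}(\theta'Q_C)=\begin{cases}1&\text{if }B=C\text{ and }\theta=\theta',\\0&\text{otherwise.}\end{cases}
\]
\end{Theorem}

\begin{Example}
Let $\Lambda=\Z$, $X=(1,2)$, and $u=-\frac12$. The elements of $\Bcal(X,\BB(X))$ are $e^0$, $e^0-e^1$, and $e^1-e^2$. The corresponding functionals $R_{B,\theta}$ are the quasi-polynomials $1$, $\lfloor-\lambda/2\rfloor$, and $\lfloor(1-\lambda)/2\rfloor$.
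\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:biorth}]
If $Y(C)$ contains a layer of $B$, then $B\ne C$, and the value is zero by Lemma~\ref{lem:ann}. So by Lemma~\ref{lem:order} we may assume that $B\subseteq\ol C$ and $E(B)\subseteq E(C)$.

In the continuous setting we compare degrees, as in \cite{Lenz}. The functional $R_{B,1}$ vanishes on homogeneous polynomials whose degree is not $|Y(B)|$. If $C\ne B$, then $\deg Q_C<|Y(B)|$. If $C=B$, then $Q_B/p_{X\setminus E(B)}=(b_1\cdots b_r)^{-1}$.

In the discrete setting let $\theta=e^\mu$, $\theta'=e^\lambda$, and $T:=\ol C\setminus E(B)$. Then $T\supseteq B\cup C$, and $X\setminus E(B)$ is the disjoint union of $T$ and $Y(C)$. By \eqref{eq:Fdiff}, the value in question is the coefficient of $e^\nu$ in $F_T$, where
\[
 \nu:=\mu-\lambda-b_1-\dots-b_r .
\]
If $C=B$, then $T=B$ and $F_T=\sum_{\nu'\in\Z B}e^{\nu'}$. The coefficient is therefore $1$ if $\mu-\lambda\in\Z B$, that is, if $\mu=\lambda$, and it is $0$ otherwise.

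Now let $C\ne B$. Then $|T|>r$, so there is a largest index $i$ for which $T_i:=T\cap L_i^B$ contains an element $z\ne b_i$. The vector $b_i$ lies in the span of $b_1,\ldots,b_{i-1},z$, which are smaller elements of $\ol C$. Hence $b_i\notin C$ by \eqref{eq:closed}. Moreover, $\eta_i$ vanishes on $T\setminus T_i$, because this set is contained in $S_{i-1}^B\cup\{b_{i+1},\ldots,b_r\}$. Let $\sigma^+$ be the sum of the positive numbers among the $\eta_i(y)$, $y\in T_i$, and let $\sigma^-$ be the sum of the negative ones.

Since $\mu-u$ and $\lambda-u$ are interior points of $\Pi(B)$ and $\Pi(C)$, we have
\[
 -\nu=\sum_{b\in B}\alpha_bb+\sum_{c\in C}\gamma_cc\quad\text{in }U,\qquad 0<\alpha_b,\gamma_c<1 .
\]
As $B\cap T_i=\{b_i\}$ and $b_i\notin C$, it follows that $\eta_i(-\nu)=\sum_{y\in T_i}\tau_y\eta_i(y)$ with all $\tau_y\in[0,1]$ and $0<\tau_{b_i}<1$. Thus
\[
 \sigma^-<\eta_i(-\nu)<\sigma^+ .
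\]
On the other hand, let $\nu'=\sum_{y\in T}k_yy$ be an exponent in a summand of $F_T$. If $\delta_i=1$, then for $y\in T_i$ we have $k_y\ge0$ when $\eta_i(y)>0$ and $k_y\le-1$ when $\eta_i(y)<0$. Hence $\eta_i(-\nu')\le\sigma^-$. If $\delta_i=-1$, the two conditions are interchanged, and $\eta_i(-\nu')\ge\sigma^+$. So $e^\nu$ does not occur in $F_T$.
\end{proof}

\section{Dual pairs of zonotopal spaces}\label{sec:main}

\subsection{Main result}
Let $\Rcal(X,\BB'):=\{R_{B,\theta}:B\in\BB',\ \theta\in\Theta(B)\}$.

\begin{Theorem}\label{thm:main}
Let $\BB'$ be any non-empty subset of $\BB(X)$. In the continuous setting over any field, and in the discrete setting over $\Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\BB'$ has the forward exchange property;
\item[(ii)] $A=\Pcal(X,\BB')\oplus\Jcal(X,\BB')$;
\item[(iii)] $\Pcal(X,\BB')$ is dual to $\Dcal(X,\BB')$;
\item[(iv)] $\Rcal(X,\BB')$ is a $\K$-basis for $\Dcal(X,\BB')$.
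\end{enumerate}
If they hold, then $\Rcal(X,\BB')$ is the dual basis of $\Bcal(X,\BB')$, and both spaces are free of rank $\sum_{B\in\BB'}m(B)$.
\end{Theorem}

\begin{Example}
Condition (iv) cannot be weakened to $\Rcal(X,\BB')\subseteq\Dcal(X,\BB')$. Let $X=(e_1,e_1,e_2,e_2)\subseteq\R^2$ and $\BB'=\{x_1x_4,\,x_2x_3\}$. This set does not have the forward exchange property. In the coordinates $t_1,t_2$ on $\R^2$ we have $\Rcal(X,\BB')=\{t_2,t_1\}$ and $\Dcal(X,\BB')=\spa\{1,t_1,t_2\}$.
\end{Example}

We first prove a decomposition like (ii) for all shellable sets.

\subsection{Shellable sets of bases}
We perturb the elements $a_x$, an idea that goes back to de~Boor and Ron \cite{BR}. Take an indeterminate $c_x$ for each $x\in X$, and put
\begin{align*}
 \wt\K&:=\K[c_x:x\in X], & \wt a_x&:=p_x-c_x &&\text{in the continuous setting,}\\
 \wt\K&:=\Z[c_x^{\pm1}:x\in X], & \wt a_x&:=1-c_xe^x &&\text{in the discrete setting.}
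\end{align*}
In $\wt A:=A\otimes\wt\K$ we define $\wt a_Y$, $\wt I_B$, and $\wt\Jcal(X,\BB')$ as before. Setting all $c_x$ equal to $0$ or to $1$, respectively, recovers the original objects. We call this \emph{specialisation}. The set $\Theta(B)$ is a $\wt\K$-basis for $\wt A/\wt I_B$, and $\wt\Jcal(X,\BB')\subseteq\wt I_B$ for $B\in\BB'$. If $\F$ is the field of fractions of $\wt\K$, then
\begin{equation}\label{eq:unit}
 \wt a_x\text{ is a unit in }(\wt A/\wt I_B)\otimes\F\quad\text{for all }x\in X\setminus B.
\end{equation}
Indeed, in the continuous setting $\wt a_x$ is congruent to a non-zero scalar. In the discrete setting $m(B)x\in\Z B$, so the multiple $1-(c_xe^x)^{m(B)}$ of $\wt a_x$ is congruent to a non-zero scalar.

\begin{Lemma}[Spanning]\label{lem:span}
If $B_1,\ldots,B_n$ is a shelling of $\BB'$, then the elements $\theta\,\wt a_{Y_j}$ with $\theta\in\Theta(B_j)$ span $\wt A/\wt\Jcal(X,\BB')$ over $\wt\K$.
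\end{Lemma}

\begin{proof}
Let $M_j:=\wt\Jcal(X,\BB')+\sum_{k\ge j}\wt A\,\wt a_{Y_k}$. Then $M_{n+1}=\wt\Jcal(X,\BB')$, and $M_1=\wt A$ because $Y_1=\emptyset$. It suffices to show that $\wt I_{B_j}\wt a_{Y_j}\subseteq M_{j+1}$, for then $\Theta(B_j)\,\wt a_{Y_j}$ spans $M_j/M_{j+1}$.

Let $b\in B_j$ and $Y:=Y_j\cup b$. If $Y$ meets every basis in $\BB'$, then $\wt a_Y\in M_{n+1}$. Otherwise let $k$ be minimal with $B_k\cap Y=\emptyset$. Since $Y$ meets $B_1,\ldots,B_j$, we have $k>j$. If $x\in Y_k$, then $B_k\cup x$ contains an earlier basis. This basis meets $Y$, so $x\in Y$. Hence $Y_k\subseteq Y$ and $\wt a_Y\in M_{j+1}$.
\end{proof}

\begin{Lemma}[Lower bound]\label{lem:lower}
For every $\BB'$, the $\K$-module $A/\Jcal(X,\BB')$ is finitely generated and has rank at least $\sum_{B\in\BB'}m(B)$.
\end{Lemma}

\begin{proof}
The module $M:=\wt A/\wt\Jcal(X,\BB')$ is a quotient of $\wt A/\wt\Jcal(X,\BB(X))$. By Lemmas~\ref{lem:shelling} and~\ref{lem:span}, it is finitely generated over the Noetherian ring $\wt\K$, and so finitely presented. By \eqref{eq:unit}, the ideals $\wt I_B$ become pairwise comaximal over $\F$. The Chinese remainder theorem gives $\dim_\F(M\otimes\F)\ge\sum_{B\in\BB'}m(B)$. A presentation matrix of $M$ specialises to one of $A/\Jcal(X,\BB')$, and specialisation cannot increase the rank of a matrix.
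\end{proof}

Given a shelling and $p\in A$, we define $d_j(p)\in\spa_\F\Theta(B_j)$ for $j=1,\ldots,n$ by
\begin{equation}\label{eq:newton}
 d_j(p)\,\wt a_{Y_j}\equiv p-\sum_{i<j}d_i(p)\,\wt a_{Y_i}\pmod{\wt I_{B_j}} .
\end{equation}
By \eqref{eq:unit}, this recursion has a unique solution. It is a form of Newton's divided differences.

\begin{Theorem}\label{thm:shell}
Let $B_1,\ldots,B_n$ be a shelling of $\BB'$. In both settings, the elements $\theta a_{Y_j}$ with $\theta\in\Theta(B_j)$ form a $\K$-basis for a complement of $\Jcal(X,\BB')$ in $A$. Their span is therefore dual to $\Dcal(X,\BB')$.

The coefficient of $\theta$ in $d_j(p)$ lies in $\wt\K$. Its specialisation, as a function of $p$, is the element of the dual basis that corresponds to $\theta a_{Y_j}$.
\end{Theorem}

\begin{proof}
The elements span $A/\Jcal(X,\BB')$ by Lemma~\ref{lem:span}, so they form a basis for it by Lemma~\ref{lem:lower}. By Lemma~\ref{lem:span} we can write $p\equiv\sum_jd_j'\,\wt a_{Y_j}$ modulo $\wt\Jcal(X,\BB')$, with $d'_j\in\spa_{\wt\K}\Theta(B_j)$. The shelling condition gives $\wt a_{Y_k}\in\wt I_{B_j}$ for $k>j$. Hence the $d_j'$ satisfy \eqref{eq:newton}, and $d'_j=d_j(p)$. Specialising the congruence gives the coordinates of $p$ in our basis.
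\end{proof}

\begin{Example}
Let $X$ consist of four pairwise independent vectors in the plane. Then $x_1x_2,\,x_2x_3,\,x_3x_4,\,x_1x_4$ is a shelling, and Theorem~\ref{thm:shell} gives the basis $1,\,p_{x_1},\,p_{x_2},\,p_{x_2}p_{x_3}$. This set of bases does not have the forward exchange property for any order on $X$, because no element lies in three of them.
\end{Example}

\subsection{Proof of Theorem~\ref{thm:main}}
We omit $(X,\BB')$ from the notation. Lemma~\ref{lem:shelling} and Theorem~\ref{thm:shell} show that (i) implies (ii). Clearly (ii) implies (iii). By Theorem~\ref{thm:biorth}, $\Bcal$ is always a basis for $\Pcal$, and $\Rcal$ restricts to its dual basis. So (iv) implies (iii).

\smallskip
\emph{(i) implies (iv).} Since (iii) holds, we only need to show that $\Rcal\subseteq\Dcal$. Let $B\in\BB'$, and let $T$ meet every basis in $\BB'$. Suppose that we can choose $z_i\in L_i^B\setminus T$ for every $i$. Then $\{z_1,\ldots,z_r\}$ is a basis that is disjoint from $T$, and it belongs to $\BB'$ by Lemmas~\ref{lem:order}(b) and~\ref{lem:ideal}. This is impossible. So $T$ contains a layer of $B$, and $R_{B,\theta}$ vanishes on $A\,a_T$ by Lemma~\ref{lem:ann}.

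\smallskip
\emph{(iii) implies (i).} By (iii), the finitely generated module $A/(\Pcal+\Jcal)$ has no non-zero homomorphism to $\K$. So it has rank zero. Suppose that (i) fails. Choose $B\in\BB'$ and $x\in Y(B)$ with $C:=B[x]\notin\BB'$, such that $|Y(B)|$ is minimal. Let
\[
 \BB_0:=\{G\in\BB':|Y(G)|<|Y(B)|\},\qquad \BB_1:=\BB_0\cup\{B\},\qquad \Jcal_1:=\Jcal(X,\BB_1)\supseteq\Jcal .
\]
By minimality and Lemma~\ref{lem:order}, $\BB_0$ is empty or has the forward exchange property.

Let $G\in\BB'\setminus\BB_1$. By Lemma~\ref{lem:order}(a), $\ol G$ contains no basis from $\BB_1$, so $Q_G\in\Jcal_1$. Thus $\Bcal(X,\BB_1)$ spans a submodule of full rank in $A/\Jcal_1$. By Lemma~\ref{lem:lower}, it is therefore linearly independent modulo $\Jcal_1$.

We now exhibit a linear dependence. Let $Y:=Y(B)\setminus x$. A basis that is disjoint from $Y$ is contained in $\ol B\cup x\subseteq\ol C$. Since $C\notin\BB_0$, Lemma~\ref{lem:ideal} shows that such a basis is not in $\BB_0$. Hence, for each $b\in B$, the set $Y\cup b$ meets every basis in $\BB_1$. This means that $I_B\,a_Y\subseteq\Jcal_1$.

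Let $w:=\sum_{\theta\in\Theta(B)}\theta$. In the continuous setting $wa_x=p_x\in I_B$. In the discrete setting $w$ maps to the sum of all group elements in $A/I_B=\Z[\Lambda/\Z B]$, so again $wa_x\in I_B$. Therefore
\[
 \sum_{\theta\in\Theta(B)}\theta Q_B=wa_x\,a_Y\in\Jcal_1 ,
\]
which is a contradiction. \qed

\section{Differentiation and power ideals}\label{sec:question}

In this section we work in the continuous setting over $\R$ and regard elements of $\sym(U)$ as polynomial functions on $V$.

\subsection{Closure under differentiation}

\begin{Theorem}\label{thm:diff}
There is a forward exchange matroid of rank two on $13$ elements with realisations $(X_\beta,\BB')$, $1<\beta<7$, such that $\Pcal(X_\beta,\BB')$ is closed under differentiation if and only if $\beta=5$.
\end{Theorem}

\begin{proof}
Let $s,t$ be a basis for $U$. Put $x_1=\dots=x_6=s$ and $y_i:=t-\alpha_is$, where
\[
 (\alpha_1,\ldots,\alpha_7)=(1,-1,7,-7,\beta,-\beta,0).
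\]
The matroid of $X_\beta:=(x_1,\ldots,x_6,y_1,\ldots,y_7)$ does not depend on $\beta$. The basis $B_{i,j}:=(x_{i+1},y_{j+1})$ has the layers $\{x_1,\ldots,x_{i+1}\}$ and $\{y_1,\ldots,y_{j+1}\}$. So $Q_{B_{i,j}}=s^if_j$, where $f_j:=y_1\cdots y_j$, and a forward exchange decreases $i$ or $j$. Hence
\[
 \BB':=\{B_{i,j}:i+j\le5,\ (i,j)\ne(2,3)\}\cup\{B_{0,6}\}
\]
has the forward exchange property.

The space $\Pcal(X_\beta,\BB')$ is spanned by $f_6$, by all polynomials of degree at most four, and by the quintics $g=\sum_j\gamma_j(g)s^{5-j}f_j$ with $\gamma_3(g)=0$. It is closed under differentiation if and only if $\gamma_3$ vanishes on both partial derivatives of $f_6$. Setting $s=1$ shows that $\gamma_3$ is a divided difference:
\[
 \gamma_3(g)=\sum_{i=1}^4\frac{g(1,\alpha_i)}{\partial_tf_4(1,\alpha_i)} .
\]
We have $f_6=f_4\cdot(t^2-\beta^2s^2)$. At the points $(1,\alpha_i)$ with $i\le4$, this gives $\partial_tf_6=(\alpha_i^2-\beta^2)\,\partial_tf_4$, and Euler's identity gives $\partial_sf_6=-\alpha_i\,\partial_tf_6$. Therefore
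\[
 \gamma_3(\partial_tf_6)=\sum_{i=1}^4(\alpha_i^2-\beta^2)=100-4\beta^2,\qquad
 \gamma_3(\partial_sf_6)=-\sum_{i=1}^4\alpha_i(\alpha_i^2-\beta^2)=0.\qedhere
\]
\end{proof}

\subsection{The kernel of the power ideal}
For $\eta\in V\setminus\{0\}$ let $D_\eta$ be the directional derivative, and let
\[
 \kappa(\eta):=\max_{B\in\BB'}|\{y\in Y(B):\eta(y)\ne0\}| .
\]
The power ideal $\Ical(X,\BB')\subseteq\sym(V)$ of \cite{Lenz} is generated by the powers $\eta^{\kappa(\eta)+1}$. Its kernel
\[
 \ker\Ical(X,\BB')=\{f\in\sym(U):D_\eta^{\kappa(\eta)+1}f=0\text{ for all }\eta\ne0\}
\]
contains $\Pcal(X,\BB')$.

\begin{Theorem}\label{thm:power}
For all $n,d\ge1$ there is a forward exchange matroid of rank three with the following property. For every set $\Gamma$ of $n$ points in the real projective plane $\mathbb P(V)$, it has a realisation $(X,\BB')$ such that $\Pcal(X,\BB')$ is closed under differentiation and
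\[
 \dim\ker\Ical(X,\BB')-\dim\Pcal(X,\BB')=\dim\{g\in\sym^d(U):g\text{ vanishes on }\Gamma\}.
\]
\end{Theorem}

For $n=3$ and $d=1$, the right-hand side is zero exactly when the three points are not collinear. This gives the following corollary.

\begin{Corollary}
Whether $\Pcal(X,\BB')=\ker\Ical(X,\BB')$ holds is not determined by the forward exchange matroid, even if $\Pcal(X,\BB')$ is closed under differentiation.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
\emph{The list.} We describe vectors in $U$ by the lines that they define in $\mathbb P(V)$. Let $v:=\max(2n,d+3)$ and $k:=v-d\ge3$. Choose distinct lines $\ell_1,\ldots,\ell_v$, no three concurrent, such that $\ell_{2i-1}\cap\ell_{2i}$ is the $i$th point of $\Gamma$. Let $\Omega$ be the set of all other points $\ell_i\cap\ell_j$. Every $\ell_i$ contains a point of $\Omega$.

Through each $\omega\in\Omega$ we now draw $k-2$ \emph{auxiliary} lines, one at a time. Each of them avoids all intersection points of the earlier lines except $\omega$. Let $X_0$ consist of the $\ell_i$, followed by the auxiliary lines in a fixed order. Let $X:=(X_0,x_*)$, where the line $x_*$ avoids all intersection points of $X_0$. Each point of $\Omega$ lies on exactly $k$ lines, and every other point lies on at most two. So the ordered matroid of $X$ does not depend on $\Gamma$. Put
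\[
 h:=|X_0|-k=d+(k-2)|\Omega| .
\]

\emph{The set of bases.} For $\omega=\ell_i\cap\ell_j\in\Omega$ let $B_\omega:=\{\ell_i,\ell_j,x_*\}$. Then $Y(B_\omega)$ consists of the $h$ lines of $X_0$ that miss $\omega$. We write $Q_\omega:=Q_{B_\omega}$ and define
\[
 \BB':=\{B\in\BB(X):|Y(B)|<h\}\cup\{B_\omega:\omega\in\Omega\}.
\]
This set has the forward exchange property, because a forward exchange decreases $|Y(B)|$.

A set that meets all bases of $X$ has at least $|X|-k=h+1$ elements. By Theorem~\ref{thm:main}(ii) for $\BB(X)$, the $Q_B$ of degree $j$ therefore form a basis for $\sym^j(U)$ whenever $j\le h$. Hence
\[
 \Pcal(X,\BB')=\sym^{<h}(U)\oplus\spa\{Q_\omega:\omega\in\Omega\},
\]
and this space is closed under differentiation.

\emph{The kernel.} For each $\eta\ne0$, some $Q_B$ of degree $h-1$ does not vanish at $\eta$. So $\kappa(\eta)=h-1$ if all $Q_\omega$ vanish at $\eta$, and $\kappa(\eta)=h$ otherwise. Now $Q_\omega(\eta)\ne0$ if and only if every line of $X_0$ through $\eta$ passes through $\omega$. Since every line of $X_0$ contains a point of $\Omega$, the common zeros of the $Q_\omega$ are the intersection points of $X_0$ outside $\Omega$. Let $W$ be the space of forms of degree $h$ that vanish at these points. As $D_\eta^hf=h!\,f(\eta)$ for $f\in\sym^h(U)$, we obtain
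\[
 \ker\Ical(X,\BB')=\sym^{<h}(U)\oplus W .
\]
For $\omega,\omega'\in\Omega$ we have $Q_\omega(\omega')\ne0$ if and only if $\omega=\omega'$. Thus $W=\spa\{Q_\omega\}\oplus W_0$, where $W_0$ consists of the forms of degree $h$ that vanish at all intersection points of $X_0$.

An auxiliary line through $\omega$ contains $h+1$ intersection points, namely $\omega$ and one for each line that misses $\omega$. So every element of $W_0$ has the form $qg$, where $q$ is the product of the auxiliary linear forms and $\deg g=d$. The intersection points at which $q$ does not vanish are exactly those of $\Gamma$. Hence $qg\in W_0$ if and only if $g$ vanishes on $\Gamma$.
\end{proof}

\section{Comparison with previously known results}\label{sec:comparison}

For $\K=\R$, the implications from (i) to (iii) and (iv) in Theorem~\ref{thm:main} are \cite[Theorem~7.5]{Lenz}. Our $R_{B,1}$ then equals Lenz's polynomial $|\det B|\,R^B_{X\setminus E(B)}$, since both families are dual to $\Bcal(X,\BB(X))$. The internal, external, semi-internal, semi-external, and generalised external sets of bases of \cite{HR,HRX,LR} have the forward exchange property \cite[Section~8]{Lenz}. For lists in a lattice, Theorem~\ref{thm:main} gives a discrete dual pair for each of them.

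In the discrete setting, $\Pcal(X,\BB(X))$ lies in the span of the $e^\lambda$ with $\lambda$ in the shifted zonotope $u+\sum_{x\in X}[0,1]x$. Theorem~\ref{thm:main} thus supplies dual bases for the interpolation theorem of Dahmen and Micchelli \cite[Theorem~13.21]{DP}.

In the continuous setting, the first assertion of Theorem~\ref{thm:shell} is a translation of a theorem of Kind and Kleinschmidt on face rings \cite{KK}, and over the reals Lemma~\ref{lem:lower} is \cite[Theorem~6.6]{BR}. Discrete quotients $A/\Jcal$ occur as Grothendieck rings of toric stacks, whose freeness was studied by Hua \cite{Hua}. Ardila and Postnikov \cite{APcorr} showed that the Hilbert series of certain other power ideals is not a matroid invariant.

The products in Theorems~\ref{thm:main} and~\ref{thm:shell} are chosen by a combinatorial rule that ignores the realisation and the field. One would like such a rule whenever $\dim\Dcal(X,\BB')=|\BB'|$. This is impossible.

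\begin{Theorem}\label{thm:norule}
There is a uniform matroid with a set of bases $\BB'$ that has the following properties.
\begin{enumerate}
\item[(a)] $\dim\Dcal(X,\BB')=|\BB'|$ for every realisation $X$ over every field.
\item[(b)] There is no family $\Ycal$ of subsets of the ground set such that $\spa\{p_Y:Y\in\Ycal\}$ is dual to $\Dcal(X,\BB')$ both for some realisation in characteristic two and for some realisation in characteristic three.
\end{enumerate}
\end{Theorem}

\begin{proof}
Attach two discs $C_1,C_2$ to a circle by covering maps of degrees two and three, and let $\Delta$ be a triangulation that subdivides this cell complex. It is pure and simply connected, and its vertex links are connected. Over every field, its $2$-cycles are the multiples of $3C_1-2C_2$. Let $N$ be the number of vertices. We take the uniform matroid of rank $N-3$ on the vertices, and let $\BB'$ consist of the complements of the triangles.

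Let $X$ be a realisation over $\K$, and let $\Jcal:=\Jcal(X,\BB')$. A set meets every basis in $\BB'$ if and only if it is not a face of $\Delta$. So $A/\Jcal$ is the quotient of the face ring $\K[\Delta]$ by three linear forms, which span the linear relations among the elements of $X$. By Lemma~\ref{lem:lower}, they form a system of parameters. By Reisner's theorem, $\K[\Delta]$ is Cohen--Macaulay, so the Hilbert function of $A/\Jcal$ is the $h$-vector of $\Delta$ \cite[Chapter~II]{Stanley}. Its sum is the number of triangles, which proves (a). In degree three, its value is $\dim H_2(\Delta;\K)=1$.

The three relations give vectors $w_x\in\K^3$ with $\sum_x\varphi(w_x)p_x=0$ for every linear form $\varphi$ on $\K^3$. Any three of the $w_x$ are independent, because the matroid is uniform. For an edge $yz$ of $\Delta$, take $\varphi=\det(\cdot,w_y,w_z)$ and multiply the relation by $p_yp_z$. This shows that for every $f\in\Dcal(X,\BB')$, the chain
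\[
 \sum_{xyz\in\Delta}\det(w_x,w_y,w_z)\,f(p_xp_yp_z)\,[x,y,z]
\]
is a cycle, and hence a multiple of $3C_1-2C_2$. Consequently $p_Y\in\Jcal$ for all triangles $Y$ of $C_1$ in characteristic three, and for all triangles $Y$ of $C_2$ in characteristic two. For non-faces $Y$ we always have $p_Y\in\Jcal$.

A space that is dual to $\Dcal(X,\BB')$ is a complement of $\Jcal$. So a family as in (b) would contain a set $Y$ with three elements, and $p_Y\notin\Jcal$ would hold in both realisations. We have just shown that no such set exists.
\end{proof}

The proof uses two different fields. We have not settled the corresponding problem for a single field.

\begin{Question}
Suppose that $\dim\Dcal(X,\BB')=|\BB'|$ for all real realisations $X$ of a matroid. Is there one family $\Ycal$ such that $\spa\{p_Y:Y\in\Ycal\}$ is dual to $\Dcal(X,\BB')$ for all of them?
\end{Question}

\end{document}
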